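# A short proof of the Ammann–Humbert theorem on the second Yamabe invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ammann and Humbert proved that the second Yamabe invariant of a closed manifold with Yamabe invariant $Y\ge0$ is attained by a generalized metric whenever $\mu_2^{n/2}<Y^{n/2}+Y(\mathbb S^n)^{n/2}$. We give a one-page proof. We split the second eigenfunction into its positive and negative parts before passing to the limit. Each part then lies below Aubin's threshold, so no concentration analysis is needed. We also give short proofs of their two companion theorems, on the Euler–Lagrange equation and on the validity of the strict inequality. When $Y=0$, this lowers their dimension bound from $n\ge9$ to $n\ge8$.

## 1. Introduction

### Notation

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge3$. (Disconnected manifolds are discussed in Section 5.) Put
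$$p=\frac n2,\qquad N=\frac{2n}{n-2},\qquad\text{so that}\qquad \frac1p+\frac2N=1,\qquad (N-2)p=N.$$
Let $L=c_n\Delta+S_g$ be the Yamabe operator, where $c_n=\frac{4(n-1)}{n-2}$ and $\Delta\ge0$. On $H=H^1(M)$ define
$$Q(v)=\int c_n|\nabla v|^2+S_gv^2,\qquad J(v)=\frac{Q(v)}{\|v\|_N^2}.$$
The Yamabe invariant is $Y=\inf_{v\ne0} J(v)$. We write $\Sigma$ for the Yamabe invariant of the round sphere $\mathbb S^n$.

A *weight* is a nonzero function $\beta\ge0$ in $L^p(M)$. It defines the *generalized metric* $\beta g$, of volume $\|\beta\|_p^p$. In the notation of [AH], $\beta=u^{N-2}$. A *plane* is a two-dimensional subspace $E\subset H$. It is *admissible* for $\beta$ if the form $\int\beta v^2$ is positive definite on $E$. Following [AH], set
$$\lambda_2(\beta)=\inf_{E\text{ admissible}}\ \max_{v\in E\setminus\{0\}}\frac{Q(v)}{\int\beta v^2}.$$
For smooth $\beta>0$ this is the second eigenvalue of $Lw=\lambda\beta w$, and hence of the Yamabe operator of $\beta g$. The *second Yamabe invariant* is
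$$\mu_2=\inf\{\lambda_2(\beta)\|\beta\|_p:\ \beta\in C^\infty(M),\ \beta>0\}.$$
Every weight satisfies
$$\mu_2\le\lambda_2(\beta)\|\beta\|_p. \tag{1}$$
Indeed, $\beta$ is an $L^p$-limit of smooth positive weights, and on a fixed admissible plane the corresponding maxima converge. We say that $\beta g$ *attains* $\mu_2$ if equality holds in (1).

### Results

The main theorem of Ammann and Humbert [AH, Theorem 1.4] is the following. Its two cases, $Y>0$ and $Y=0$, are combined here in one formula.

**Theorem 1.** *If $Y\ge0$ and*
$$\mu_2^p<Y^p+\Sigma^p, \tag{2}$$
*then $\mu_2$ is attained by a generalized metric.*

The next two theorems are [AH, Theorems 1.6 and 3.4] and a strengthening of [AH, Theorem 1.5].

**Theorem 2.** *Suppose that $\mu_2>0$ is attained by $\beta g$, scaled so that $\lambda_2(\beta)=1$. Then $\beta=|w|^{N-2}$, where $w$ is a sign-changing solution of*
$$Lw=|w|^{N-2}w. \tag{3}$$
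*The function $w$ is smooth away from its zero set, and $w\in C^{3,\alpha}(M)$ for every $\alpha\in(0,1)$ with $\alpha\le N-2$.*

**Theorem 3.** *Suppose that $(M,g)$ is not locally conformally flat. Then (2) holds if $Y>0$ and $n\ge11$, or if $Y=0$ and $n\ge8$.*

We shall see that $\mu_2>0$ whenever $Y\ge0$. So under the hypotheses of Theorem 3, equation (3) has a sign-changing solution. The case $n=8$ covers, for example, every closed Ricci-flat $8$-manifold that is not flat.

### Previous work

The original proof of Theorem 1 occupies Sections 4 and 6 of [AH]. It first derives a sharp Sobolev inequality for the second eigenvalue from the theorem of Hebey and Vaugon. It then takes weak limits of the weights and of the first two eigenfunctions. The difficulty is to show that the two limiting eigenfunctions remain linearly independent. This takes six steps, including a Moser-type estimate and an analysis of concentration points. El Sayed [E] treated the case $Y<0$.

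Humbert, Petrides and Premoselli [HPP] extended Theorem 1 to higher eigenvalues and to GJMS operators. They develop a variational theory of generalized eigenvalues and study the blow-up of specially constructed minimizing sequences. When $Y=0$, their strict inequality requires $n\ge9$, as does that of [AH].

For $Y>0$, Clapp, Pistoia and Tavares [CPT] obtained optimal partitions and least-energy nodal solutions as singular limits of competitive elliptic systems. Clapp, Pellacci and Pistoia [CPP] proved an analogue of criterion (2) for nodal solutions on manifolds with boundary. They use a minimax construction and a compactness analysis of Palais–Smale sequences, a method that goes back to [CSS]. Premoselli and Vétois [PV] showed that the bound $n\ge11$ is sharp when $Y>0$.

### What is new

The contribution is the short proof, together with the case $Y=0$, $n=8$ of Theorem 3, which I have not found in the literature.

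Instead of two orthogonal eigenfunctions, we follow two functions whose product is zero. Unlike orthogonality with respect to a varying weight, this condition passes to weak limits, so linear independence is automatic once both limits are nonzero. The proof of Theorem 1 takes no limit of weights or of equations. It needs no higher integrability, concentration points, Palais–Smale sequences, or spectral theory for singular weights. It treats $Y>0$ and $Y=0$ together.

The individual ingredients are classical:

- Lemma 4 is the Krahn–Szegő nodal domain argument, also used in [AH, Theorem 4.1].
- Lemma 5 is close to a computation in [AH, Lemma 3.3].
- Lemma 6 is Lieb's argument from [BN, Lemma 1.2], with the triangle inequality in place of the Brezis–Lieb lemma.
- Up to a constant, the functional $I$ below gives the partition energy of [CPT]. Treating positive and negative parts separately is familiar from work on the nodal Nehari set, such as [CSS].

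## 2. Proof of Theorem 1

We use Hölder's inequality, Rellich's theorem, and the fact that a first eigenfunction of $Lw=\lambda\beta w$ has no zeros when $\beta$ is smooth and positive. We also use Aubin's inequality [LP, Theorems 2.3 and 3.3]: for every $\delta>0$ there is $C_\delta$ such that
$$(\Sigma-\delta)\|v\|_N^2\le Q(v)+C_\delta\|v\|_2^2\qquad\text{for all }v\in H. \tag{4}$$
This is the Euclidean Sobolev inequality, transferred to $M$ by a partition of unity.

Assume $Y\ge0$, so that $Q\ge0$ and $\mu_2\ge0$. A *disjoint pair* consists of two functions $f_+,f_-\in H\setminus\{0\}$ with $f_+f_-=0$ almost everywhere. Put
$$I(f_+,f_-)=J(f_+)^p+J(f_-)^p.$$

**Lemma 4 (splitting).** *For every smooth $\beta>0$ there is a disjoint pair with $I\le(\lambda_2(\beta)\|\beta\|_p)^p$.*

*Proof.* Let $w$ be a second eigenfunction, so $Lw=\lambda\beta w$ with $\lambda=\lambda_2(\beta)$. It is $\beta$-orthogonal to the positive first eigenfunction, so $w_\pm=\max(\pm w,0)$ form a disjoint pair. Testing the equation with $w_\pm$ gives
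$$Q(w_\pm)=\lambda\int\beta w_\pm^2\le\lambda\Big(\int_{\{\pm w>0\}}\beta^p\Big)^{1/p}\|w_\pm\|_N^2.$$
Divide by $\|w_\pm\|_N^2$, raise to the power $p$, and add. ∎

**Lemma 5 (gluing).** *For every disjoint pair there is a weight $\beta$ with $\lambda_2(\beta)\le1$ and $\|\beta\|_p^p=I(f_+,f_-)$.*

*Proof.* We have $Q(f_\pm)>0$. Otherwise $f_\pm$ would be a first eigenfunction of $L$ vanishing on a set of positive measure. Normalize $\|f_\pm\|_N=1$ and set
$$\beta=Q(f_+)|f_+|^{N-2}+Q(f_-)|f_-|^{N-2}.$$
Then $\|\beta\|_p^p=I(f_+,f_-)$. Since $\nabla f_\pm=0$ almost everywhere on $\{f_\pm=0\}$,
$$Q(sf_++tf_-)=s^2Q(f_+)+t^2Q(f_-)=\int\beta\,(sf_++tf_-)^2$$
for all real $s,t$. So the plane spanned by $f_+$ and $f_-$ is admissible, and $\lambda_2(\beta)\le1$. ∎

Together with (1), these two lemmas give
$$\mu_2^p=\inf\{I(f_+,f_-):\ (f_+,f_-)\text{ a disjoint pair}\}. \tag{5}$$

**Lemma 6.** *Suppose that $f_m\rightharpoonup f$ in $H$, $\|f_m\|_N=1$, and $Q(f_m)\to a<\Sigma$. Then $f\ne0$ and $J(f)\le a$.*

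*Proof.* Put $r_m=f_m-f$, and pass to a subsequence with $\|r_m\|_N\to t$. The functions $|r_m|^{N/2}$ are bounded in $L^2$, and they tend to $0$ in $L^1$ by Rellich's theorem. So they tend to $0$ weakly in $L^2$, and pairing them with $|f|^{N/2}$ gives $\|fr_m\|_{N/2}\to0$. The triangle inequality in $L^{N/2}$, applied to $f_m^2=f^2+2fr_m+r_m^2$, now gives
$$1\le\|f\|_N^2+t^2.$$
Also $Q(f_m)=Q(f)+Q(r_m)+o(1)$ and $\|r_m\|_2\to0$. Using (4) and $a\ge0$, we obtain $Q(f)+\Sigma t^2\le a\le a\|f\|_N^2+at^2$. Hence
$$Q(f)+(\Sigma-a)t^2\le a\|f\|_N^2. \tag{6}$$
If $f=0$ then $t=1$, which contradicts (6). So $f\neq0$, and (6) gives $J(f)\le a$. ∎

**Proof of Theorem 1.** Take a minimizing sequence $(f_{+,m},f_{-,m})$ for (5), with $\|f_{\pm,m}\|_N=1$. It is bounded in $H\times H$. Along a subsequence, $f_{\pm,m}\to f_\pm$ weakly in $H$ and strongly in $L^2$, and $Q(f_{\pm,m})\to a_\pm$. Thus $f_+f_-=0$ and $a_+^p+a_-^p=\mu_2^p$.

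Both $a_+$ and $a_-$ are at least $Y$. By (2),
$$a_\pm^p\le\mu_2^p-Y^p<\Sigma^p.$$
Lemma 6 shows that $f_\pm\ne0$ and $I(f_+,f_-)\le\mu_2^p$. The weight $\beta$ given by Lemma 5 therefore satisfies
$$\mu_2\le\lambda_2(\beta)\|\beta\|_p\le\|\beta\|_p\le\mu_2.$$
So $\beta g$ attains $\mu_2$. ∎

This also shows that $\mu_2>0$ whenever $Y\ge0$. Either (2) fails and $\mu_2\ge\Sigma$, or (2) holds and $\mu_2=\|\beta\|_p>0$.

## 3. Proof of Theorem 2

No sign condition on $Y$ is needed here. By assumption, $\lambda_2(\beta)=1$ and $\|\beta\|_p=\mu_2$. For a weight $\gamma$, write $q_\gamma(z)=Q(z)-\int\gamma z^2$. We use minimality in the following form.

$(\ast)$ *If $\|\gamma\|_p\le\mu_2$, then $q_\gamma$ is not negative definite on any plane.*

Otherwise $Q(z)\le\theta\int\gamma z^2$ on that plane for some $\theta\in(0,1)$. Then $\lambda_2(\gamma+\delta)\le\theta$ for every constant $\delta>0$. Letting $\delta\to0$ in (1) gives $\mu_2\le\theta\mu_2$, which is false.

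**Step 1: a sign-changing solution of $Lw=\beta w$.** The weight $\beta$ is the sum of a bounded function and a function of arbitrarily small $L^p$ norm. By the Sobolev inequality, $q_\beta(z)+C\|z\|_2^2$ is therefore equivalent to $\|z\|_H^2$ for large $C$. Hence $L-\beta$ has discrete spectrum $\nu_1\le\nu_2\le\cdots$ on $L^2(M)$.

As usual, $\nu_1$ is simple. Indeed, the positive and negative parts of a first eigenfunction lie in the first eigenspace, so they are nonnegative weak supersolutions of $L-\nu_1$. By the weak Harnack inequality [GT, Theorem 8.18], each is either zero or positive almost everywhere. So no two first eigenfunctions are orthogonal. Let $v>0$ be the first eigenfunction with $\|v\|_2=1$.

By $(\ast)$, $\nu_2\ge0$. Suppose that $\nu_2>0$. Then there are $c,c'>0$ with
$$q_\beta(z)\ge c\|z\|_H^2\ge c'\int\beta z^2\qquad\text{whenever }\int zv=0.$$
Every plane contains such a $z\neq0$, so $\lambda_2(\beta)\ge1+c'$, a contradiction.

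Thus $\nu_1<\nu_2=0$. A second eigenfunction $w$ solves $Lw=\beta w$, and it changes sign because $\int vw=0$.

**Step 2: $\beta=|w|^{N-2}$.** Scale $w$ so that $\gamma=|w|^{N-2}$ has $\|\gamma\|_p=\|\beta\|_p$. Hölder's inequality gives
$$\int\beta w^2\le\|\beta\|_p\|w\|_N^2=\int\gamma w^2,$$
with equality only if $\beta=\gamma$. Suppose that $\beta\ne\gamma$, so that $b=\int(\gamma-\beta)w^2>0$. For $0<t<1$, the weight $\beta_t=(1-t)\beta+t\gamma$ has $\|\beta_t\|_p\le\mu_2$. On the plane with basis $(v,w)$, the form $q_{\beta_t}$ has matrix
$$\begin{pmatrix}\nu_1+O(t)&O(t)\\ O(t)&-bt\end{pmatrix}.$$
Its determinant is $|\nu_1|bt+O(t^2)$, so it is negative definite for small $t>0$. This contradicts $(\ast)$. Hence $\beta=|w|^{N-2}$, and $w$ is a weak solution of (3).

**Step 3: regularity.** By the standard regularity theorem of Trudinger and Brezis–Kato [T, BK], an $H^1$ solution of (3) lies in $L^s$ for every $s<\infty$. Elliptic $L^s$ estimates give $w\in C^{1,\alpha}$ for every $\alpha\in(0,1)$. If also $\alpha\le N-2$, then $|w|^{N-2}w\in C^{1,\alpha}$. Schauder theory now gives $w\in C^{3,\alpha}(M)$, and smoothness where $w\ne0$. ∎

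## 4. Proof of Theorem 3

By (5), it suffices to find one disjoint pair with $I<Y^p+\Sigma^p$. We cut a small hole in a Yamabe minimizer and place a bubble inside it. The two functions are disjoint, so there are no interaction terms.

We use the same two classical results as [AH]. They are found in [LP, Theorem A and the proof of Theorem B in §5]. Suppose that $n\ge7$ and that the Weyl tensor is nonzero at $x_0$. After a conformal change of $g$, which affects neither $Y$ nor $\mu_2$, the following hold with $\rho=\operatorname{dist}(x_0,\cdot)$.

**(a)** There are $c>0$ and a fixed cutoff function $\eta$, equal to $1$ near $x_0$, such that for small $\varepsilon>0$
$$\phi_\varepsilon=\eta\Big(\frac{\varepsilon}{\varepsilon^2+\rho^2}\Big)^{\frac{n-2}2}\qquad\text{satisfies}\qquad J(\phi_\varepsilon)\le\Sigma-c\varepsilon^4.$$
Moreover, $\|\phi_\varepsilon\|_N$ has a positive limit as $\varepsilon\to0$.

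**(b)** There is a smooth function $\psi>0$ with $J(\psi)=Y$.

Fix a smooth function $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $\varepsilon\ll r\ll1$, put
$$f_+=\chi\Big(\frac\rho r\Big)\phi_\varepsilon,\qquad f_-=\Big(1-\chi\Big(\frac{\rho}{2r}\Big)\Big)\psi.$$
This is a disjoint pair, since $f_+=0$ for $\rho\ge2r$ and $f_-=0$ for $\rho\le2r$. Below, all constants are independent of $\varepsilon$ and $r$.

The function $f_-$ differs from $\psi$ only on $\{\rho\le4r\}$, where $|f_-|\le C$ and $|\nabla f_-|\le C/r$. Hence
$$0\le J(f_-)\le Y+Cr^{n-2}. \tag{7}$$

The functions $f_+$ and $\phi_\varepsilon$ agree on $\{\rho\le r\}$. If $f$ denotes either of them, then
$$|f|+\rho|\nabla f|\le C\varepsilon^{\frac{n-2}2}\rho^{2-n},$$
and so
$$\int_{\{\rho>r\}}\big(|\nabla f|^2+f^2\big)\le C(\varepsilon/r)^{n-2},\qquad\int_{\{\rho>r\}}|f|^N\le C(\varepsilon/r)^n.$$
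By (a), it follows that
$$0\le J(f_+)\le\Sigma-c\varepsilon^4+C(\varepsilon/r)^{n-2}. \tag{8}$$

Put $\kappa=1$ if $Y>0$, and $\kappa=p$ if $Y=0$. Raising (7) and (8) to the power $p$ and adding gives, for some $c'>0$,
$$I(f_+,f_-)\le Y^p+\Sigma^p-c'\varepsilon^4+C(\varepsilon/r)^{n-2}+Cr^{\kappa(n-2)}.$$
Choose $r=\varepsilon^{1/(1+\kappa)}$. Both error terms are then $O(\varepsilon^\sigma)$, where
$$\sigma=\frac{\kappa(n-2)}{1+\kappa}=\begin{cases}\dfrac{n-2}{2}&\text{if }Y>0,\\[2mm] \dfrac{n(n-2)}{n+2}&\text{if }Y=0.\end{cases}$$
We have $\sigma>4$ for $n\ge11$ in the first case, and for $n\ge8$ in the second. So $I(f_+,f_-)<Y^p+\Sigma^p$ for small $\varepsilon$. ∎

## 5. Two complements

**Minimizing sequences converge.** Under the hypotheses of Theorem 1, let $\beta_m$ be smooth positive weights with $\lambda_2(\beta_m)=1$ and $\|\beta_m\|_p\to\mu_2$. Then a subsequence converges in $L^p$ to a minimizer.

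To see this, run the proof of Theorem 1 with the pairs given by Lemma 4. By (5) we must have $J(f_\pm)=a_\pm$. Then (6) gives $f_{\pm,m}\to f_\pm$ in $L^N$, and so $\int\beta_mf_\pm^2\to a_\pm$. The minimizer $\beta$ satisfies $\beta^{p-1}=a_+^{p-1}f_+^2+a_-^{p-1}f_-^2$. Hence $\int\beta_m\beta^{p-1}\to\|\beta\|_p^p$. Since also $\|\beta_m\|_p\to\|\beta\|_p$, uniform convexity gives $\beta_m\to\beta$ in $L^p$.

**Disconnected manifolds.** The proof in [AH] uses connectedness through the maximum principle. If $Y>0$, our proof of Theorem 1 does not need it. In Lemma 5 the inequality $Q(f_\pm)>0$ is then automatic. In Lemma 4, choose a first eigenfunction $v\ge0$ and a second eigenfunction $w$ that is $\beta$-orthogonal to it. If $w$ does not change sign, then $vw=0$, and the same estimate applies to the pair $(v,w)$.

If $Y=0$, connectedness cannot be dropped. Let $M=M_1\sqcup M_2$, where $M_1$ is a flat torus and $M_2=\mathbb S^{n-1}\times S^1$. Take the circle so short that
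$$0<Y(M_2)<\min\{\mu_2(M_1),\Sigma\}.$$
Weights that are optimal for $Y(M_2)$ on $M_2$, and are small constants on $M_1$, show that $\mu_2(M)\le Y(M_2)$. So (2) holds. However, every weight $\beta=(\beta_1,\beta_2)$ on $M$ has $\lambda_2(\beta)\|\beta\|_p>Y(M_2)$:

- If $\beta_2=0$, this product is at least $\mu_2(M_1)$.
- If $\beta_1=0$, it is at least $\mu_2(M_2)$, and $\mu_2(M_2)\ge2^{1/p}Y(M_2)$ by (5).
- Otherwise $\lambda_2(\beta)\ge\min\{\mu_2(M_1)/\|\beta_1\|_p,\ Y(M_2)/\|\beta_2\|_p\}$, while $\|\beta\|_p>\|\beta_i\|_p$ for $i=1,2$.

Thus $\mu_2(M)$ is not attained.

## References

[AH] B. Ammann and E. Humbert, *The second Yamabe invariant*, J. Funct. Anal. 235 (2006), 377–412. Numbering follows arXiv:math/0502094.

[BK] H. Brezis and T. Kato, *Remarks on the Schrödinger operator with singular complex potentials*, J. Math. Pures Appl. 58 (1979), 137–151.

[BN] H. Brezis and L. Nirenberg, *Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents*, Comm. Pure Appl. Math. 36 (1983), 437–477.

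[CPP] M. Clapp, B. Pellacci and A. Pistoia, *A least-energy nodal solution for the Yamabe problem with negative mean curvature on the boundary*, arXiv:2611.39013. See also *Sign-changing solutions to the Yamabe problem on manifolds with boundary*, arXiv:2511.10553.

[CPT] M. Clapp, A. Pistoia and H. Tavares, *Yamabe systems, optimal partitions, and nodal solutions to the Yamabe equation*, J. Eur. Math. Soc. 27 (2025); arXiv:2106.00579.

[CSS] G. Cerami, S. Solimini and M. Struwe, *Some existence results for superlinear elliptic boundary value problems involving critical exponents*, J. Funct. Anal. 69 (1986), 289–306.

[E] S. El Sayed, *Second eigenvalue of the Yamabe operator and applications*, Calc. Var. Partial Differential Equations 50 (2014); arXiv:1204.1268.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[HPP] E. Humbert, R. Petrides and B. Premoselli, *Extremising eigenvalues of the GJMS operators in a fixed conformal class*, arXiv:2505.08280.

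[LP] J. M. Lee and T. H. Parker, *The Yamabe problem*, Bull. Amer. Math. Soc. 17 (1987), 37–91.

[PV] B. Premoselli and J. Vétois, *Nonexistence of minimizers for the second conformal eigenvalue near the round sphere in low dimensions*, to appear in J. Differential Geom.; arXiv:2408.07823.

[T] N. S. Trudinger, *Remarks concerning the conformal deformation of Riemannian structures on compact manifolds*, Ann. Scuola Norm. Sup. Pisa 22 (1968), 265–274.
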